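\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ultrahyperbolic Schr\"odinger systems]{A spectral criterion for large data well-posedness of quasilinear ultrahyperbolic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
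We show that nontrapping does not imply local well-posedness for quasilinear Schr\"odinger systems with an indefinite metric, and we identify the missing condition. Each null bicharacteristic of the initial metric carries a one-dimensional Dirac system. If none of these systems has an outgoing solution with spectral parameter in the closed right half-plane, we prove local well-posedness in the low regularity spaces of Marzuola, Metcalfe and Tataru. If one of them has such a solution in the open half-plane, then generic nearby data have no solution of the same regularity. The first alternative is automatic for elliptic metrics and for scalar equations. The second occurs for a Hamiltonian system of two equations with constant metric, whose exact threshold we compute. In particular, the large data theorem of Pineau and Taylor requires an additional hypothesis for systems.
\end{abstract}

\maketitle
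\tableofcontents

\section{Introduction}

The subject of this article is the Cauchy problem, with large data, for the system
\begin{equation}\label{eq}
\begin{cases}
i\partial_tu+g^{jk}(u,\bar u,\nabla u,\nabla\bar u)\partial_j\partial_ku=F(u,\bar u,\nabla u,\nabla\bar u),\qquad u:[0,T]\times\R^d\to\C^m,\\
u(0)=u_0.
\end{cases}
\end{equation}
The functions $g$ and $F$ are smooth, and $F$ vanishes to second order at the origin. The matrix $g$ is real, symmetric and uniformly non-degenerate, of any signature. We write $g_\infty=g(0)$.

Two obstructions to well-posedness are classical. Both come from Mizohata's observation \cite{Miz} that first order terms amplify a high frequency wave as it moves along a ray. The coefficients may fail to be integrable along rays, and rays may be trapped. Kenig, Ponce and Vega \cite{KPV98,KPV04} and Kenig, Ponce, Rolvung and Vega \cite{KPRV05,KPRV06} proved well-posedness of scalar equations for smooth, localized, nontrapping data. Marzuola, Metcalfe and Tataru replaced localization by the translation invariant spaces $l^1H^s$ and lowered the regularity. They treated systems, first for small data \cite{MMT1} and then for large nontrapping data with an elliptic metric \cite{MMT3}. Pineau and Taylor \cite{PT} removed ellipticity, and their main result \cite[Theorem 1.3]{PT} asserts well-posedness for all nontrapping data and all $m\ge1$. More recent work concerns small data at lower regularity \cite{IPT} and necessary conditions for scalar equations \cite{JO,KO}.

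For ultrahyperbolic systems there is a third obstruction, which is present even if the metric is constant and the data are in $C_c^\infty$. Consider, on $\R^2$, the equations
\begin{equation}\label{example}
\begin{cases}
i\partial_tu_1+(\partial_1^2-\partial_2^2)u_1=-\bar u_1\partial_1\bar u_2,\\
i\partial_tu_2+(\partial_1^2-\partial_2^2)u_2=\bar u_1\partial_1\bar u_1.
\end{cases}
\end{equation}
This is the Hamiltonian flow of $\int|\partial_1u|^2-|\partial_2u|^2-\Re(u_1^2\partial_1u_2)\,dx$.

\begin{theorem}\label{thm:example}
Let $s>3$, and let $u_0\in l^1H^s(\R^2)$ have a nonnegative first component. Then \eqref{example} is locally well-posed near $u_0$ if and only if
\begin{equation}\label{threshold}
\sup_{c\in\R,\ \pm}\ \int_\R u_{0,1}(y,c\pm y)\,dy<\pi .
\end{equation}
If \eqref{threshold} fails, every neighborhood of $u_0$ contains data for which there is no solution in $L^\infty([0,T];H^s)$ for any $T>0$.
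\end{theorem}

Thus \cite[Theorem 1.3]{PT} cannot hold as stated when $m\ge2$. Its energy estimate \cite[Lemma 6.2]{PT} removes the derivative from $\langle\tilde b^j\partial_j\bar v,v\rangle$ by an integration by parts, which requires the matrices $\tilde b^j$ to be symmetric. This holds for a single equation, and the scalar theorem is correct.

The mechanism is the following. A conjugate term couples the frequencies $\xi$ and $-\xi$, and the coupling is resonant exactly when $\xi$ is null. The two waves then travel along the same ray in opposite directions. Each leaves every compact set, but it generates the other on its way out. Strong enough feedback produces growth at a rate proportional to $|\xi|$. In optics this effect is known as backward wave oscillation \cite{Harris}. Our main goal is to find the condition that rules it out for the general system \eqref{eq}, and to prove that nothing else obstructs well-posedness.

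\subsection{Statements of the results}
Let $\ell=0$ if $g$ is independent of $\nabla u,\nabla\bar u$, and $\ell=1$ otherwise. We work at the regularity of \cite{MMT3,PT}, namely
\begin{equation}\label{range}
s>\tfrac d2+2+\ell .
\end{equation}
With $S_k$ the Littlewood--Paley projections and $\mathcal Q_k$ the dyadic cubes of side $2^k$, the data are measured by
\[
\|u\|_{l^1H^s}^2=\sum_{k\ge0}2^{2ks}\Big(\sum_{Q\in\mathcal Q_k}\|S_ku\|_{L^2(Q)}\Big)^2 .
\]
Write \eqref{eq} as $i\partial_tu+\cN(u)=0$, and write the linearization as
\[
\cN'(u)v=\partial_jg^{jk}\partial_kv+b^j\partial_jv+\tilde b^j\partial_j\bar v+cv+\tilde c\bar v .
\]
We will use the $2m\times2m$ matrices
\[
\Sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
B^j=\begin{pmatrix}b^j&\tilde b^j\\ \overline{\tilde b^j}&\overline{b^j}\end{pmatrix}.
\]
A datum $u_0$ determines $g_0=g(u_0)$ and $B_0=B(u_0)$. Through the relation $\partial_tu=i\cN(u)$ it also determines the initial value $\dot g_0$ of $\partial_tg(u)$.

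Let $(x^r,\xi^r)$ be the Hamilton flow of $p=g_0^{jk}(x)\xi_j\xi_k$ on $\{\xi\ne0\}$. The datum is \emph{nontrapping} if $|x^r|\to\infty$ at both ends of every trajectory. A trajectory is \emph{null} if $p=0$ on it. Along a trajectory, and for $z\in\C$, consider the ordinary differential equation
\begin{equation}\label{dirac}
a'(r)=-\big(\Sigma(z+i\tau^r)+B_0^j(x^r)\xi_j^r\big)a(r),\qquad
\tau^r=-\int_0^r\dot g_0^{jk}(x^{r'})\xi^{r'}_j\xi^{r'}_k\,dr',
\end{equation}
for $a=(a_+,a_-)\in\C^m\times\C^m$.

\begin{definition}\label{def}
A \emph{mode} is a nonzero solution of \eqref{dirac} with $a_+(-\infty)=0$ and $a_-(+\infty)=0$. A nontrapping datum is \emph{stable} if no null trajectory carries a mode with $\Re z\ge0$. It is \emph{unstable} if some null trajectory carries a mode with $\Re z>0$.
\end{definition}

This condition is analogous to the uniform Lopatinski condition for hyperbolic boundary problems \cite{Kreiss}. Our two main results follow. The local energy space $l^1X^s$ is recalled in Section \ref{s:prelim}.

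\begin{theorem}[Well-posedness]\label{thm:wp}
Assume \eqref{range}. The stable data form an open subset of $l^1H^s$. Each of them has a neighborhood $\mathcal V$ and a time $T>0$ with the following properties.
\begin{enumerate}
\item Every $u_0\in\mathcal V$ generates a solution $u\in C([0,T];l^1H^s)\cap l^1X^s$. It is unique in $L^\infty([0,T];l^1H^s)$, and $u(t)$ is stable for all $t\in[0,T]$.
\item The map $u_0\mapsto u$ is continuous from $\mathcal V$ to $l^1X^s$, and Lipschitz for the norms of $l^1H^{s-2}$ and $l^1X^{s-2}$.
\item If also $u_0\in l^1H^{s'}$ with $s'>s$, then $u\in C([0,T];l^1H^{s'})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ill-posedness]\label{thm:ip}
Assume \eqref{range}. The unstable data form an open subset of $l^1H^s$. Those among them for which \eqref{eq} has a solution in $L^\infty([0,T];H^s)$ for some $T>0$ form a meagre set.
\end{theorem}

\begin{remark}
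An elliptic metric has no null trajectories, and for $m=1$ there are no modes with $\Re z\ge0$ (Proposition \ref{p:scalar}). Theorem \ref{thm:wp} therefore contains well-posedness in $l^1H^s$ in the elliptic case \cite{MMT3} and in the scalar case \cite{PT}. Our proof uses compactness and gives no explicit lower bound for $T$.
\end{remark}

\begin{remark}
The two theorems leave aside one borderline class of nontrapping data: those having modes with $\Re z=0$ but none with $\Re z>0$. We do not decide this case in general. Theorem \ref{thm:example} decides it for the data considered there.
\end{remark}

\subsection{Organization of the paper}
Section \ref{s:prelim} collects function spaces and nonlinear estimates, and Section \ref{s:overview} describes the argument. Section \ref{s:flow} studies \eqref{dirac}. The main linear theorem is stated in Section \ref{s:linear} and proved in Sections \ref{s:dyadic} and \ref{s:linproof}. Theorem \ref{thm:wp} is deduced in Section \ref{s:wp}. Theorems \ref{thm:ip} and \ref{thm:example} are proved in Section \ref{s:ip}.

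\section{Preliminaries}\label{s:prelim}

\subsection{Littlewood--Paley decomposition}
Fix a smooth radial $\varphi$, equal to $1$ on $B_1$ and supported in $B_2$. Put $c_{\le k}=\varphi(2^{-k}D)c$ for $k\in\mathbb Z$, where $D=-i\nabla$. Then $S_0c=c_{\le0}$ and $S_kc=c_{\le k}-c_{\le k-1}$ for $k\ge1$. Our paraproduct is $T_cv=\sum_{k\ge0}c_{\le k-5}S_kv$.

\subsection{Function spaces}
We use the spaces of \cite{MMT1} on a time interval $I$ of length at most one. Let $\|w\|_{l^1_kU}=\sum_{Q\in\mathcal Q_k}\|1_Qw\|_U$ and
\[
\|w\|_X=\sup_{l\ge0}\sup_{Q\in\mathcal Q_l}2^{-l/2}\|w\|_{L^2(I\times Q)} .
\]
The space $Y$ is atomic. Its atoms are supported in some $I\times Q$, $Q\in\mathcal Q_l$, and have $L^2$ norm at most $2^{-l/2}$. Set
\[
\|w\|_{X_k}=2^{k/2}\|w\|_X+\|w\|_{L^\infty L^2},\qquad
\|f\|_{Y_k}=\inf_{f=f_1+f_2}2^{-k/2}\|f_1\|_Y+\|f_2\|_{L^1L^2},
\]
so that $\iint|f||w|\le\|f\|_{Y_k}\|w\|_{X_k}$. The norms of $l^1X^\sigma$, $l^1Y^\sigma$ and $Z^\sigma$ are the $\ell^2$ sums of $2^{k\sigma}\|S_kw\|_{l^1_kU}$, with $U=X_k$, $Y_k$ and $L^\infty L^2$ respectively. Then $l^1X^\sigma\subset Z^\sigma\subset L^\infty l^1H^\sigma$ and $L^1l^1H^\sigma\subset l^1Y^\sigma$. On time-independent functions, $Z^\sigma$ coincides with $l^1H^\sigma$.

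For $Q\in\mathcal Q_j$ we have $\|1_QS_jc\,w\|_Y\le2^j\|S_jc\|_{L^\infty(I\times Q)}\|w\|_X$. Summing and using Bernstein's inequality gives
\begin{equation}\label{bilinear}
\|cw\|_Y+\|c_{\le k}w\|_{l^1_kY}\lesssim\|c\|_{Z^\sigma}\|w\|_X,\qquad\sigma>\tfrac d2+1 .
\end{equation}
We write $L(c,w)$ for any expression $\int c(x-y)w(x-y')\,d\kappa(y,y')$ in which $\int(1+|y|+|y'|)\,d|\kappa|\lesssim1$. For instance, $[\chi(2^{-k}D),c]w=2^{-k}L(\nabla c,w)$ when $\chi\in C_c^\infty$. Translations are uniformly bounded on all these spaces, so \eqref{bilinear} extends to such expressions.

\subsection{Nonlinear estimates}
By \cite[Proposition 3.1]{MMT1}, $l^1X^\sigma$ is an algebra for $\sigma>d/2$, and composition with a smooth function vanishing at $0$ maps bounded sets to bounded sets. Such compositions are then Lipschitz on bounded sets.

All other nonlinear estimates are needed only at a fixed time. Abbreviate $\|\cdot\|_\sigma=\|\cdot\|_{l^1H^\sigma}$. A sequence with $2^s\le\omega_{k+1}/\omega_k\le2^{N-1}$ will be called an \emph{$N$-weight}, and $\|\cdot\|_\omega$ is the norm with $\omega_k$ in place of $2^{k\sigma}$. Define
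\[
\cT_uv=\partial_jT_{g^{jk}}\partial_kv+T_{b^j}\partial_jv+T_{\tilde b^j}\partial_j\bar v,\qquad G(u)=\cT_uu-\cN(u).
\]

\begin{lemma}\label{l:nonlinear}
Assume \eqref{range}. For $u,u'$ in a bounded subset of $l^1H^s$ and any $N$-weight $\omega$,
\begin{align}
\|G(u)\|_\omega&\lesssim_N\|u\|_\omega,\label{n1}\\
\|\cN(u')-\cN(u)-\cT_u(u'-u)\|_{s-2}&\lesssim\|u'-u\|_{s-2},\label{n2}\\
\|(\cT_{u'}-\cT_u)w\|_{s-2}&\lesssim\|u'-u\|_{s-2}\|w\|_s.\label{n3}
\end{align}
Moreover, $G$ maps bounded subsets of $H^s$ to bounded subsets of $H^s$.
\end{lemma}

\begin{proof}
We follow Bony and Meyer \cite{Bony,Meyer}. If $\|\partial^\alpha f_j\|_{l^1_jL^2}\lesssim_\alpha2^{j|\alpha|}c_j$ for all $\alpha$, then
\begin{equation}\label{meyer}
\Big\|S_k\sum_jf_j\Big\|_{l^1_kL^2}\lesssim_N\sum_{j\ge k}2^{(j-k)d/2}c_j+\sum_{j<k}2^{-N(k-j)}c_j .
\end{equation}
The factor $2^{(j-k)d/2}$ comes from the Cauchy--Schwarz inequality over subcubes. The usual tame product and Moser estimates in $l^1H^\sigma$, $\sigma>d/2$, follow from \eqref{meyer}.

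Put $u^\theta_j=\sum_{i<j}S_iu+\theta S_ju$ and telescope:
\[
G(u)=\sum_j\int_0^1\big(\cT_u-\cN'(u_j^\theta)\big)S_ju\,d\theta .
\]
Since $u\in C^{2+\ell}$, we have $g(u)_{\le j-5}-g(u_j^\theta)=O(2^{-2j})$ and $B(u)_{\le j-5}-B(u_j^\theta)=O(2^{-j})$. The coefficients of order zero are $O(1)$, and in all these bounds each derivative costs $2^j$. So \eqref{meyer} applies with $c_j=\|S_ju\|_{l^1_jL^2}$ and gives \eqref{n1}. The same argument works in $H^s$.

Let $v=u'-u$, so that $\|v\|_{W^{\ell,\infty}}\lesssim\|v\|_{s-2}$. Decomposing $c$ dyadically in \eqref{meyer} gives
\[
\|(c-T_c)\nabla v\|_\sigma\lesssim\|c\|_{\sigma+1-\ell}\|v\|_{W^{\ell,\infty}},\qquad\sigma>d/2 .
\]
Hence $\cN'(u)-\cT_u$ is bounded on $l^1H^{s-2}$. The Taylor remainder $\cN(u')-\cN(u)-\cN'(u)v$ is a sum of terms $c\,\nabla^iv\,\nabla^jv$, where $i,j\le2$, $i+j\le2+\ell$, and $c$ is bounded in $\C+l^1H^{s-2}$. The tame product estimate and interpolation bound these terms by $\|v\|_{s-2}\|v\|_s$. This proves \eqref{n2}.

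Finally, $B(u')-B(u)$ is a combination of derivatives of $v$ of order at most $\ell+1$, with $C^1$ coefficients. Therefore
\[
\|g(u')-g(u)\|_{L^\infty}+2^{-j}\|(B(u')-B(u))_{\le j-5}\|_{L^\infty}\lesssim\|v\|_{W^{\ell,\infty}},
\]
and \eqref{n3} follows.
\end{proof}

\section{Overview of the proof}\label{s:overview}

\subsection{The Dirac system}
At frequency $1/h$, the leading part of the linearized equation for $(v,\bar v)$ is
\begin{equation}\label{semi}
\Sigma h\partial_t+\tfrac ihA+B^jhD_j,\qquad A=hD_j\,g^{jk}(t,x)\,hD_k .
\end{equation}
A wave crosses a bounded region in time $O(h)$. For functions that vary on this time scale, the time derivative in \eqref{semi} is a \emph{lower order} term. The principal symbol is then the scalar $p$, and amplitudes are transported along its null trajectories. Replacing $h\partial_t$ by $z$ gives \eqref{dirac}. The metric changes by $O(h)$ during a crossing, and this changes $A/h$ by $O(1)$. For this reason the metric cannot be frozen in time, and the shift $\tau^r$ appears.

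\subsection{The main linear estimate}
The first order terms cannot be conjugated away by a scalar symbol as in \cite{KPRV05,PT}, since Theorem \ref{thm:example} shows that their size matters. We argue by contradiction with semiclassical measures, a method used for nontrapping resolvent bounds by Burq \cite{Burq}. For the transport of polarizations and of matrix-valued measures, see \cite{Dencker,BL}.

Three points need care. Growth near the final time must be detected, and for this we multiply the solution by $(1-t/T)^{1/\delta}$. This single weight acts at every frequency as a slowly varying $\Re z$. Next, a monotonicity formula shows that nothing comes in from spatial infinity, so the measure consists of modes and stability forces it to vanish. Finally, mass may escape to $\Im z=\infty$. We show that the two directions of propagation decouple there.

\subsection{The nonlinear flow}
Solutions are constructed by a paradifferential iteration, which must keep $\partial_tg$, as well as $g$ and $B$, close to its initial value. For unstable data we test a hypothetical solution against a Gaussian beam built on an adjoint mode. Duality arguments with wave packets go back to \cite{Miz}. For their use in nonlinear problems see \cite{JO}, and also \cite{KO}, where they are combined with Baire's theorem.

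\section{The bicharacteristic flow and the Dirac system}\label{s:flow}

Fix $s_0>\frac d2+2$. In the linear theory, a \emph{triple} $(g_0,\dot g_0,B_0)$ consists of a nontrapping, non-degenerate metric with $g_0-g_\infty\in l^1H^{s_0}$, a bounded and uniformly continuous real symmetric matrix $\dot g_0$, and arbitrary $2m\times2m$ matrices $B_0^j\in l^1H^{s_0-1}$. Definition \ref{def} applies to triples.

The following facts from \cite[Section 4]{PT} concern only the metric. The flow is global, and
\begin{equation}\label{flow}
C_0^{-1}|\xi|\le|\xi^r|\le C_0|\xi|,\qquad\int_\R|c(x^r)||\xi^r|\,dr\lesssim\|c\|_{s_0-1}.
\end{equation}
Locally uniformly in $(x,\xi)$ we have $|x^r|\ge C^{-1}|r|-C$. Nontrapping and these bounds persist, with uniform constants, under small perturbations of $g_0$ in $l^1H^{s_0}$. Also, $\xi^r\to\xi^{\pm\infty}$ and $x^r/r\to2g_\infty\xi^{\pm\infty}$ as $r\to\pm\infty$, locally uniformly in $(x,\xi)$.

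Write \eqref{dirac} as $a'=-Ma$, and put $\beta(r)=B_0^j(x^r)\xi_j^r\in L^1\cap L^\infty$. Let $E^+$ be the space of solutions with $a_-(+\infty)=0$, and $E^-$ the space of solutions with $a_+(-\infty)=0$. An \emph{adjoint mode} is a nonzero solution of $a'=M^*a$ with $a_-(-\infty)=a_+(+\infty)=0$.

\begin{lemma}\label{l:ode}
Let $\Re z\ge0$ and $\int_{r_0}^\infty|\beta|\le\frac14$.
\begin{enumerate}
\item Any solution with $\liminf_{r\to\infty}|a_-(r)|=0$ belongs to $E^+$ and satisfies
\begin{equation}\label{cone}
\sup_{[r,\infty)}|a|\le2|a_+(r)|,\qquad|a_-(r)|\le2|a_+(r)|\int_r^\infty|\beta|,\qquad r\ge r_0 .
\end{equation}
\item The map $a\mapsto a_+(r_0)$ is an isomorphism from $E^+$ to $\C^m$. Its inverse is holomorphic in $\Re z>0$, and continuous in $(z,\tau,\beta)\in\{\Re z\ge0\}\times C_{\rm loc}\times L^1$.
\item There is a mode if and only if there is an adjoint mode.
\end{enumerate}
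The analogues of (1) and (2) hold at $-\infty$.
\end{lemma}

\begin{proof}
Apply Duhamel's formula to $a_+$ forward from $r$, and to $a_-$ backward from $r_1>r$. The free propagators have modulus at most one, so
\[
\sup_{[r,r_1]}|a|\le|a_+(r)|+|a_-(r_1)|+\tfrac12\sup_{[r,r_1]}|a| .
\]
Let $r_1\to\infty$ along a sequence on which $a_-\to0$. This gives the first bound in \eqref{cone}, and the formula for $a_-$ gives the second.

The same integral equations, with $r=r_0$ and $r_1=\infty$, define a contraction on bounded functions. This gives the isomorphism and its holomorphy. Continuity holds because \eqref{cone} passes to locally uniform limits of solutions.

For (3), let $E_*^\pm$ be the corresponding spaces for the adjoint equation. The inner product of a solution and an adjoint solution is constant. For elements of $E^\pm$ and $E_*^\pm$ it tends to $0$ at $\pm\infty$. All four spaces have dimension $m$, so $E_*^\pm=(E^\pm)^\perp$, and (3) follows.
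\end{proof}

By \eqref{cone}, the flux $\langle\Sigma a,a\rangle$ of a mode with $\Re z\geq 0$ is negative near $-\infty$ and positive near $+\infty$. On the other hand,
\begin{equation}\label{flux}
\langle\Sigma a,a\rangle'=-2\Re z\,|a|^2-\langle(\Sigma\beta+\beta^*\Sigma)a,a\rangle .
\end{equation}
So there are no modes with $\Re z\ge\sup|\beta|$. There are none with $\Re z\ge0$ if $\int_\R|\beta|\le\frac14$, by \eqref{cone} at both ends, or if $\beta$ is block diagonal, by Gr\"onwall's inequality.

\begin{proposition}\label{p:scalar}
A nontrapping datum is stable if the matrices $\tilde b^j$ are symmetric and the matrices $b^j+(b^j)^*$ are scalar. This is always so when $m=1$.
\end{proposition}

\begin{proof}
In this case $\Sigma\beta+\beta^*\Sigma=\kappa\Sigma$ for a real function $\kappa$. By \eqref{flux}, the function $e^{\int_0^r\kappa}\langle\Sigma a,a\rangle$ is nonincreasing. It cannot pass from negative to positive values.
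\end{proof}

\begin{proposition}\label{p:open}
Under \eqref{range}, the sets of stable and of unstable data are open in $l^1H^s$.
\end{proposition}

\begin{proof}
Consider data converging to a nontrapping $u_0$, and trajectories whose initial points converge. Then $\tau_n\to\tau$ locally uniformly. Moreover $\beta_n\to\beta$ in $L^1$, by \eqref{flow} and approximation of $B_0$ by compactly supported functions. Modes correspond to zeros of the Evans function $\Delta(z)$, the determinant at $r=0$ of the bases of $E^\pm$ given by Lemma \ref{l:ode}(2). We have $\Delta_n\to\Delta$ locally uniformly in $\Re z\ge0$, and $\Delta\not\equiv0$.

If $u_0$ is unstable, approximate the null covector in question by null covectors of the nearby metrics. Hurwitz's theorem gives zeros of $\Delta_n$ in $\Re z>0$.

Now let $u_0$ be stable, and suppose that the nearby data have modes $a_n$ with $\Re z_n\ge0$. Their trajectories must meet a fixed ball, since otherwise $\int|\beta_n|\le\frac14$. Moving the initial point along a trajectory shifts $\Im z$, and dilating $\xi$ dilates $z$. We may therefore assume that the initial points converge and that $|a_n(0)|=1$. The sequence $\Re z_n$ is bounded, and a limit point of $z_n$ would be a zero of $\Delta$. So $|\Im z_n|\to\infty$.

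The functions $e^{ir\Sigma\Im z_n}a_n$ are locally uniformly Lipschitz. By the Riemann--Lebesgue lemma, a subsequence converges to a nonzero solution of \eqref{dirac} with $z=\lim\Re z_n$ and with $\beta$ replaced by its block diagonal part. By \eqref{cone} the limit is a mode, which is impossible.
\end{proof}

\section{The linear ultrahyperbolic flow}\label{s:linear}

Fix a stable triple. We study the $\C^{2m}$-valued paradifferential system
\begin{equation}\label{lin}
\cL v:=i\Sigma\partial_tv+\partial_jT_{g^{jk}}\partial_kv+T_{B^j}\partial_jv=f,\qquad v(0)=v_0,
\end{equation}
on $[0,T]$, where $g$ is real and symmetric and
\begin{equation}\label{close}
\|g-g_0\|_{Z^{s_0}}+\|B-B_0\|_{Z^{s_0-1}}+\|\partial_tg-\dot g_0\|_{L^\infty}+T\le\delta .
\end{equation}

\begin{theorem}\label{thm:lin}
For every $N\ge1$ there is $\delta>0$ with the following property. Under \eqref{close}, for $v_0\in L^2$ and $f\in L^1L^2$, the problem \eqref{lin} has a unique solution $v\in L^\infty L^2$, and
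\begin{equation}\label{mainest}
\|S_kv\|_{l^1_kX_k}\lesssim\sum_j2^{-N|j-k|}\big(\|S_jv_0\|_{l^1_jL^2}+\|S_jf\|_{l^1_jY_j}\big).
\end{equation}
The constant depends only on $N$ and the triple. In particular, $\|v\|_{l^1X^\sigma}\lesssim\|v_0\|_\sigma+\|f\|_{l^1Y^\sigma}$ for $0\le\sigma<N$.
\end{theorem}

We begin with bounds that do not use stability. In the next lemma, $v\in L^\infty L^2$ solves \eqref{lin} with $\partial_t$ replaced by $\partial_t+\gamma(t)$, where $\gamma\ge0$ is continuous on $[0,T)$.

Let $\chi$ be a smooth cutoff supported in an annulus, and let $w=\chi(2^{-k}D)v_\pm$. The commutator formula of Section \ref{s:prelim} gives
\begin{equation}\label{scalar}
(\partial_t+\gamma)w=\pm i\partial_jg^{jl}_{\le k}\partial_lw+f_w,
\end{equation}
where
\[
|f_w|+|g_{\le k}-g_\infty||\nabla w|\lesssim R:=|\chi(2^{-k}D)f|+2^k\sum_j|L(\mathbf c,S_jv)| .
\]
Here $\mathbf c$ stands for $(g-g_\infty,\nabla g,B)$ truncated to frequencies $\lesssim2^k$. The sum has boundedly many terms, and it involves only frequencies adjacent to the support of the multiplier.

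\begin{lemma}\label{l:flat}
We have
\begin{equation}\label{flat}
\|S_kv\|_{X_k}+\|\gamma^{1/2}S_kv\|_{L^2}\lesssim\|S_kv_0\|_{L^2}+\|S_kf\|_{Y_k}+2^{k/2}\sum_{|j-k|\le2}\|L(\mathbf c,S_jv)\|_Y .
\end{equation}
For $\gamma=0$ and small $T$, the same bound holds with $l^1_k$ summation in each norm. If $e$ is a unit vector with $e\cdot g_\infty\xi>0$ on the support of $\chi$, then for $\rho\ge1$,
\begin{equation}\label{incoming}
\frac{2^k}\rho\iint_{\rho\le\mp x\cdot e\le C\rho}|w|^2\lesssim_C\|w(0)\|_{L^2}^2+T\|w\|_{X_k}^2+\|1_{|x|\ge\rho/2}R\|_{Y_k}\|w\|_{X_k}.
\end{equation}
\end{lemma}

\begin{proof}
We use one-dimensional multipliers as in \cite{MMT1}. Let $\zeta=\zeta(\pm x\cdot e)$, where $0\le\zeta\le1$ and $\zeta'=-\eta^2$ with $|\eta|+|\eta'|\lesssim1$. By \eqref{scalar},
\[
\Big(\frac d{dt}+2\gamma\Big)\int\zeta|w|^2=-2\Re\langle\eta^2e\cdot g_{\le k}Dw,w\rangle+2\Re\langle\zeta f_w,w\rangle .
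\]
On the Fourier support of $w$, the symbol $2^{-k}e\cdot g_\infty\xi$ has a smooth positive square root. Commuting this multiplier with $\eta$ costs $O(2^{-k})$, so
\[
\Re\langle\eta^2e\cdot g_\infty Dw,w\rangle\ge c2^k\|\eta w\|_{L^2}^2-C\|w\|_{L^2}^2 .
\]
Consequently
\[
\sup_t\int\zeta|w|^2+\iint(\gamma\zeta+2^k\eta^2)|w|^2\lesssim\|w(0)\|_{L^2}^2+T\|w\|_{L^\infty L^2}^2+\iint_{\operatorname{supp}\zeta}R|w| ,
\]
and the term containing $T$ is absent when $\zeta=1$. For \eqref{incoming}, take $\zeta$ supported in $\{\mp x\cdot e\ge\rho/2\}$, with $\eta^2\approx1/\rho$ on the slab.

For \eqref{flat}, split $S_k$ into finitely many sectors. Take first $\zeta=1$, and then $\eta^2\approx2^{-l}$ on a slab containing a given cube of side $2^l$. When $k=0$ the first choice suffices.

For the $l^1_k$ bound, apply this argument to $\chi_Qw$, where $(\chi_Q)$ is a Schwartz partition of unity adapted to $\mathcal Q_k$ with Fourier support in $|\xi|\ll2^{-k}$. The commutator with $\chi_Q$ has $L^1L^2$ norm at most
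\[
CT\sum_{Q'}\langle2^{-k}\operatorname{dist}(Q,Q')\rangle^{-2d}\|\chi_{Q'}w\|_{L^\infty L^2}.
\]
For small $T$ this matrix has small norm on both $\ell^\infty$ and $\ell^1$, so a Neumann series absorbs it.
\end{proof}

\section{The dyadic local energy estimate}\label{s:dyadic}

The last term in \eqref{flat} is bounded but not small. The next proposition controls it, and this is where stability is used. Fix an integer $K$ with $2^K\ge2^{12}C_0$.

\begin{proposition}\label{p:dyadic}
For every $\epsilon>0$ there is $\delta>0$ with the following property. Assume \eqref{close}, let $v\in L^\infty L^2$ solve \eqref{lin}, and put
\[
\varrho=(1-t/T)^{1/\delta},\qquad e_k=\|\varrho S_kv\|_{X_k},\qquad d_k=\|S_kv_0\|_{L^2}+\|\varrho S_kf\|_{Y_k}.
\]
Then $e_k\le\sum_{|j-k|\le K}(\epsilon e_j+\delta^{-1}d_j)$ for all $k$.
\end{proposition}

Suppose that this fails. We then have a sequence of coefficients, solutions and indices $k$ along which
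\[
\delta\to0,\qquad\sum_{|j-k|\le K}e_j=1,\qquad\sum_{|j-k|\le K}d_j\to0,\qquad e_k\ge\epsilon .
\]
We suppress the index of the sequence and pass to subsequences freely. Rename $\varrho v$ and $\varrho f$ as $v$ and $f$. Lemma \ref{l:flat} then applies with $\gamma=1/(\delta(T-t))$. Put $h=2^{-k}$.

\subsection{Reduction to a compact region}
Up to an arbitrarily small error in $Z^{s_0-1}$, the coefficients $(g-g_\infty,\nabla g,B)$ eventually agree with a fixed compactly supported function. So \eqref{bilinear} and the moment bound in the definition of $L$ give
\begin{equation}\label{tail}
\lim_{\rho\to\infty}\limsup\ h^{-1/2}\|1_{|x|\ge\rho}L(\mathbf c,S_jv)\|_Y=0,\qquad|j-k|\le K .
\end{equation}
On a bounded set the $Y$ norm is controlled by the $L^2$ norm. Hence \eqref{flat} gives the contradiction $e_k\to0$ once we show that
\begin{equation}\label{goal}
h^{-1/2}\|S_jv\|_{L^2([0,T]\times B_\rho)}\to0\qquad\text{for all $\rho$ and all }|j-k|\le2 .
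\end{equation}
This is clear if $k$ stays bounded, because $T\to0$. So assume $h\to0$.

Put $\tilde\gamma=h\gamma$. Let $\theta\in C_c^\infty([0,\infty))$ take values in $[0,1]$ and equal $1$ on $[0,\Gamma]$. By the damping term in \eqref{flat}, the region $\tilde\gamma\ge\Gamma$ contributes $O(\Gamma^{-1/2})$ to \eqref{goal}. We may therefore fix $\theta$ and study
\[
w=h^{-1/2}\theta(\tilde\gamma)\sum_{|j-k|\le K-2}S_jv,
\]
extended by zero outside $[0,T]$. It vanishes near $t=T$, and $\|w\|_X+h^{1/2}\|w\|_{L^\infty L^2}\lesssim1$.

Let $\mathcal O$ be the union of the trajectories that meet $\{2^{-4}<|\xi|<2^4\}$. It is open and invariant, and $2^{-4}/C_0<|\xi|<2^4C_0$ on it. With $A$ as in \eqref{semi},
\begin{equation}\label{weq}
\big(\tfrac ihA+\mathbf M\big)w=f_1+f_2+f_3,\qquad\mathbf M=\Sigma(\tilde\gamma+ihD_t)+B_0^jhD_j .
\end{equation}
The three errors are as follows.
\begin{itemize}
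\item $f_1\to0$ in $L^2(\R\times B_\rho)$ for every $\rho$. It contains the $Y$ part of $f$, the term with $B-B_0$, and the term with $h\partial_t\theta(\tilde\gamma)=O(\delta)$. It also contains the cost of replacing paraproducts by products. That cost is $O(h)\|w\|_{L^2}=O(h^{1/2})$, since $g$ is bounded in $C^2_x$ and $B$ in $C^1_x$.
\item $f_2$ is an $L^2_x$-valued measure in $t$ of total mass $o(h^{1/2})$. It contains the $L^1L^2$ part of $f$ and the jump at $t=0$.
\item $f_3$ comes from the frequency cutoff. Its rescaled frequencies stay away from those of $\mathcal O$.
\end{itemize}

\subsection{The semiclassical measures}
For a matrix symbol $q(z,x,\xi)\in C_c^\infty(\{\Re z\ge0\}\times\mathcal O)$, let
\[
\Op(q)=q(\tilde\gamma(t)+ihD_t,x,hD),
\]
in the left quantization. In the variable $y=\delta(T-t)/h$ we have $\tilde\gamma=1/y$ and $hD_t=-\delta D_y$. The symbol, extended by zero to $y\le0$, has bounded derivatives of all orders. So this is the standard calculus with the two small parameters $\delta$ and $h$. Although $\|w\|_{L^2}$ is only $O(h^{-1/2})$, pseudolocality allows us to cut $w$ off in $x$, with errors $O(h^\infty)$.

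As in \cite[Chapter 5]{Zworski}, there is a nonnegative matrix-valued Radon measure $\mu$ such that
\[
\langle\Op(q)w,w\rangle_{L^2_{t,x}}\to\int\tr(q\,d\mu).
\]
Symbols independent of $\Im z$ define in the same way a measure $\nu$ in the variables $(\Re z,x,\xi)$. It dominates the marginal of $\mu$. To prove \eqref{goal} it suffices to show that $\nu=0$.

Pairing \eqref{weq} with $h\Op(q)^*w$ shows that $\mu$ is supported in $\{p=0\}$. For $Q=\Op(q)$, equation \eqref{weq} also gives
\begin{equation}\label{comm}
\big\langle\big(\tfrac ih[A,Q]-Q\mathbf M-\mathbf M^*Q\big)w,w\big\rangle\to0 .
\end{equation}
Here $f_2$ is handled by the $L^\infty L^2$ bound for $w$, since the kernel of $Q$ is integrable in time.

By \eqref{close}, for $t,t'\in[0,T]$ the difference $g(t,x)-g(t',x')$ equals
\[
(t-t')\dot g_0(x)+(x-x')\cdot\nabla g_0(x)+O\big((\delta+|x-x'|)(|t-t'|+|x-x'|)\big).
\]
The kernel of $Q$ decays rapidly on the scale $h$ in $(t-t',x-x')$. By Schur's test, the remainder contributes $o(1)$ to $h^{-1}[g,Q]$. Therefore \eqref{comm} becomes
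\begin{equation}\label{transport}
\int\tr\big((Hq-qM-M^*q)\,d\mu\big)=0,
\end{equation}
where $H=H_p-\dot g_0^{jk}\xi_j\xi_k\,\partial_{\Im z}$ and $M=\Sigma z+B_0^j\xi_j$. By density this holds for $q\in C^1_c$.

The flow of $H$ is $\Phi_r(z,x,\xi)=(z+i\tau^r,x^r,\xi^r)$. Let $U_r(z,x,\xi)$ be the fundamental matrix of \eqref{dirac}, and put $q_r=U_r^*(q\circ\Phi_r)U_r$. We claim that
\begin{equation}\label{invariance}
\int\tr(q_r\,d\mu)=\int\tr(q\,d\mu).
\end{equation}
The Hamilton flow of $p$ is $C^1$. So if $\dot g_0$ and $B_0$ are smooth, then $q_r\in C^1_c$ and $\partial_rq_r=Hq_r-q_rM-M^*q_r$, and the claim follows from \eqref{transport}. In general, define $q_r$ with smooth uniform approximations of $\dot g_0$ and $B_0$. The error in \eqref{transport} involves only $q_r$ and $\partial_{\Im z}q_r$, which remain bounded, so it vanishes in the limit. This proves \eqref{invariance}, which then extends to bounded Borel $q$ with compact support.

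\subsection{Bounded time frequencies}
Let $\Pi_\pm$ be the projections onto the two blocks. Let $\mathcal W$ be a small compact neighborhood of a point $(z,x,\xi)$. Choose $e$ in the direction of $g_\infty\xi^{\mp\infty}$, and let $\chi=1$ near $\xi^{\mp\infty}$. For large $\rho$ and $\rho\le r\le2\rho$, the set $\Phi_{\mp r}\mathcal W$ lies where $\chi=1$ and $\mp x\cdot e\approx\rho$. A given point belongs to this set only for $r$ in an interval of bounded length. Hence \eqref{incoming} and \eqref{tail} give
\[
\lim_{\rho\to\infty}\frac1\rho\int_\rho^{2\rho}\tr\Pi_\pm\mu(\Phi_{\mp r}\mathcal W)\,dr=0 .
\]
Write $d\mu=\mathfrak a\mathfrak a^*\,d\tr\mu$. By \eqref{invariance}, the last limit says that
\[
\lim_{\rho\to\infty}\int_{\mathcal W}\frac1\rho\int_\rho^{2\rho}\big(|\Pi_+U_{-r}\mathfrak a|^2+|\Pi_-U_r\mathfrak a|^2\big)\,dr\,d\tr\mu=0 .
\]
By Fatou's lemma and Lemma \ref{l:ode}(1), at almost every point each column of $U_r\mathfrak a$ belongs to $E^+\cap E^-$. Since $\mu$ is carried by null trajectories, stability gives $\mu=0$.

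\subsection{Unbounded time frequencies}
We first show that $\nu$ is block diagonal. Let $q$ be independent of $\Im z$, with $q\Sigma=-\Sigma q$. Let $\psi\in C_c^\infty(\R)$ equal $1$ near $0$, and put
\[
\Psi(\tau)=\frac{1-\psi(\tau/\Lambda)}\tau,\qquad Q=\Psi(hD_t)\Op(q).
\]
The convolution kernel of $\Psi(hD_t)$ has $L^1$ norm $O(1/\Lambda)$ and first moment $O(h/\Lambda^2)$. So \eqref{comm} holds for this $Q$, and all its terms are $O(1/\Lambda)$ except those containing $hD_t$. Since $q$ anticommutes with $\Sigma$, these two terms add up, and we obtain
\[
\limsup\big|\big\langle(1-\psi(hD_t/\Lambda))\Op(q\Sigma)w,w\big\rangle\big|\lesssim1/\Lambda .
\]
The part containing $\psi$ tends to zero because $\mu=0$. Letting $\Lambda\to\infty$ gives $\int\tr(q\Sigma\,d\nu)=0$, as claimed.

Next let $q$ be block diagonal and independent of $\Im z$. Integrate $h\partial_t\langle\Sigma\Op(q)w,w\rangle_{L^2_x}$ over $[0,T]$. The boundary terms tend to zero, and $[h\partial_t,\Op(q)]=O(\delta)$. Since $\nu$ is block diagonal, we find that $\nu$ satisfies \eqref{transport}, with $H$ replaced by $H_p$ and $M$ by the block diagonal part of $\Sigma\Re z+B_0^j\xi_j$. For off-diagonal $q$ the same identity is trivial.

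A block diagonal system has no modes on any trajectory, null or not. The argument of the preceding subsection therefore gives $\nu=0$. This proves \eqref{goal}, and with it Proposition \ref{p:dyadic}. \qed

\section{Proof of the main linear estimate}\label{s:linproof}

Choose $\epsilon$ with $\epsilon(2K+1)2^{NK}\le\frac12$. Fix the exponent in $\varrho$ by Proposition \ref{p:dyadic}. The number $\delta$ in \eqref{close} may still be decreased. For $v\in L^\infty L^2$ we have $e_j=O(2^{j/2})$, so $\sup_j2^{-N|j-k|}e_j$ is finite. Taking this supremum in Proposition \ref{p:dyadic} and absorbing, we get
\begin{equation}\label{apriori}
e_k\lesssim\sum_j2^{-N|j-k|}d_j,\qquad\text{and hence}\qquad
\|\varrho v\|_{L^\infty L^2}\lesssim\|v_0\|_{L^2}+\|\varrho f\|_{L^1L^2}.
\end{equation}
This proves uniqueness.

Extend the coefficients to $[-T,2T]$ by reflection at both endpoints. We reflect $B$ evenly, and we set $g(-t)=2g(0)-g(t)$ and $g(T+t)=2g(T)-g(T-t)$. Then \eqref{close} holds on the larger interval with $3\delta$ in place of $\delta$.

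For some $\alpha>0$ we have $g\in L^\infty C^{2,\alpha}$ and $B\in L^\infty C^{1,\alpha}$. Up to an operator bounded on $L^2_x$, the adjoint $\cL^*$ therefore has the form \eqref{lin} with $-(B^j)^*$ in place of $B^j$. Reversing time changes the signs of $\Sigma$ and $\dot g_0$, and exchanging the two blocks restores $\Sigma$. The modes of the resulting triple at $\bar z$ are the adjoint modes at $z$, so this triple is stable by Lemma \ref{l:ode}(3). Apply \eqref{apriori} backward from $2T$, and absorb the bounded term by taking $T$ small. We obtain
\[
\|\phi\|_{L^\infty([0,2T];L^2)}\lesssim\|\cL^*\phi\|_{L^1([-T,2T];L^2)},\qquad\phi\in C_c^\infty([-T,2T)\times\R^d).
\]
The Hahn--Banach theorem gives $v\in L^\infty([-T,2T];L^2)$ with
\[
\cL v=1_{[0,T]}f+i\Sigma v_0\,\delta_{t=0},\qquad v(-T)=0 .
\]
By uniqueness $v=0$ for $t<0$, so $v$ solves \eqref{lin}.

Now use \eqref{apriori} on $[0,2T]$. The weight is bounded below on $[0,T]$, so we get \eqref{mainest} with $X_k$ in place of $l^1_kX_k$. Finally, Lemma \ref{l:flat} and \eqref{bilinear} give
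\[
\|S_kv\|_{l^1_kX_k}\lesssim\|S_kv_0\|_{l^1_kL^2}+\|S_kf\|_{l^1_kY_k}+\sum_{|j-k|\le2}\|S_jv\|_{X_j}.
\]
This completes the proof of Theorem \ref{thm:lin}. \qed

\section{Well-posedness for the nonlinear flow}\label{s:wp}

We prove Theorem \ref{thm:wp}. Openness is Proposition \ref{p:open}. Let $u_*\in l^1H^s$ be stable, and put $\dot u_*=i\cN(u_*)$. Fix $s_1\in(\frac d2+2+\ell,s)$. We apply Theorem \ref{thm:lin} to the triple of $u_*$, with $s_0=s_1-\ell$ and $N=s+2$.

\subsection{Existence}
Let $\mathcal B$ be the set of functions on $[0,T]\times\R^d$ such that
\[
\|u\|_{l^1X^s}\le M_*,\qquad\sup_t\|\partial_tu-\dot u_*\|_{s_1-2}\le\eta,\qquad\sup_t\|u-u_*\|_{s-2}\le\eta_1 .
\]
Here $M_*$ is a large multiple of $1+\|u_*\|_s$. We then choose $\eta$, $\eta_1$, and finally $T$ and $\mathcal V$ sufficiently small, in this order. The set $\mathcal B$ contains $(u_*+t\dot u_*)_{\le k}$ if $k$ is large and $T$ is small.

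The coefficients of any $u\in\mathcal B$ satisfy \eqref{close}. For $\partial_tg(u)$ this follows from Sobolev embedding. For the other terms, split at frequency $2^k$ to get
\[
\|u-(u_*)_{\le k}\|_{l^1X^{s_1}}\lesssim2^{-k(s-s_1)}M_*+C_k(\eta_1+T).
\]
By the Moser estimate, $g(u)$ and $B(u)$ are close to the coefficients of $(u_*)_{\le k}$ in $Z^{s_0}$ and $Z^{s_0-1}$. For large $k$, the latter coefficients are close to those of $u_*$.

Given $u_0\in\mathcal V$ and $u\in\mathcal B$, we may thus solve
\[
i\partial_t\tilde u+\cT_u\tilde u=G(u),\qquad\tilde u(0)=u_0 .
\]
Indeed, by uniqueness, the solution of the corresponding system \eqref{lin} has the form $(\tilde u,\overline{\tilde u})$. From \eqref{mainest} and \eqref{n1},
\[
\|\tilde u\|_{l^1X^s}\le C\|u_0\|_s+TC(M_*)\le M_* .
\]
Moreover $\partial_t\tilde u=i\cN(u)+i\cT_u(\tilde u-u)$. This gives first
\[
\|\tilde u-u_*\|_{s-2}\le\|u_0-u_*\|_s+TC(M_*)\le\eta_1,
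\]
and then, by interpolation,
\[
\|\partial_t\tilde u-\dot u_*\|_{s_1-2}\le C(M_*)\big(\|u-u_*\|_{s_1}+\|\tilde u-u_*\|_{s_1}\big)\le\eta .
\]
So $\tilde u\in\mathcal B$.

By \eqref{n2} and \eqref{n3}, $G$ is Lipschitz for the $l^1H^{s-2}$ norm on bounded subsets of $l^1H^s$. Subtracting two equations and using \eqref{n3} once more, we find
\[
\|\tilde u-\tilde u'\|_{l^1X^{s-2}}\le TC(M_*)\|u-u'\|_{l^1X^{s-2}} .
\]
The iterates therefore converge in $l^1X^{s-2}$. By lower semicontinuity the limit $u$ lies in $\mathcal B$, and it solves \eqref{eq}. Each $S_ku$ is continuous in time, so $u\in C([0,T];l^1H^s)$. Since $u(t)$ is close to $u_*$ in $l^1H^{s_1}$, it is stable.

\subsection{Uniqueness and the weak Lipschitz bound}
Let $u'\in L^\infty l^1H^s$ be any solution, and put $v=u'-u$. By \eqref{n2},
\[
\|i\partial_tv+\cT_uv\|_{s-2}\lesssim\|v\|_{s-2}.
\]
The operator on the left involves only the solution $u$ constructed above. So \eqref{mainest} and Gr\"onwall's inequality give $\|v\|_{l^1X^{s-2}}\lesssim\|v(0)\|_{s-2}$.

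\subsection{Continuous dependence and higher regularity}
For any $N$-weight $\omega$, the bounds \eqref{mainest} and \eqref{n1} and Gr\"onwall's inequality give
\begin{equation}\label{weighted}
\sum_k\omega_k^2\|S_ku\|_{l^1_kX_k}^2\lesssim\|u_0\|_\omega^2 .
\end{equation}
To make the left side finite a priori, one first uses weights that grow like $2^{ks}$ beyond a large index, and then lets that index tend to infinity.

A convergent sequence in $l^1H^s$ is bounded in $\|\cdot\|_\omega$ for some $N$-weight with $2^{-ks}\omega_k\to\infty$. By \eqref{weighted}, the high frequency tails of the corresponding solutions are uniformly small in $l^1X^s$. Together with the weak Lipschitz bound, this proves continuity.

For (3), take $N=s'+1$ and $\omega_k=2^{ks'}$. Every $u(t_0)$ is stable. The verification above shows that \eqref{close} holds, relative to the triple of $u(t_0)$, on a small interval around $t_0$. Cover $[0,T]$ by finitely many such intervals and apply \eqref{weighted} on each. \qed

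\section{Ill-posedness for unstable data}\label{s:ip}

\subsection{Proof of Theorem \ref{thm:ip}}
Openness is Proposition \ref{p:open}. Let $\mathcal E_n$ be the set of data that have a solution with $\|u\|_{L^\infty([0,1/n];H^s)}\le n$. It suffices to show that $\mathcal E_n$ is not dense in any ball of unstable data. Suppose that it is. Shrinking the ball, we may assume that its center $u_*$ belongs to $C_c^\infty$, so that its triple is smooth.

By Lemma \ref{l:ode}(3), some null trajectory carries an adjoint mode $a$ with $\Re z>0$. This mode decays exponentially, since $\beta$ has compact support. Given $\epsilon>0$, we cut it off and normalize it, so that
\[
a\in C_c^\infty(\R),\qquad\|a\|_{L^2}=1,\qquad\|a'-M^*a\|_{L^2}\le\epsilon .
\]

We use a Gaussian beam \cite{Ralston} along a compact arc of the trajectory containing the support of $a$. On a thin tube around the curve $x^r$ there is a smooth complex phase $S$, real on the curve, such that
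\[
\nabla S(x^r)=\xi^r,\qquad\Im S\gtrsim\operatorname{dist}^2,\qquad p(x,\nabla S)=O(\operatorname{dist}^3).
\]
Extend $r$ smoothly to the tube. Let $c$ be smooth, vanish near the lateral boundary of the tube, and be a nonzero solution of $c'=-(\partial_jg_0^{jk}\partial_kS)c$ on the curve. Put
\[
\cG_h\alpha=h^{-(d-1)/4}e^{iS/h}c(x)\alpha(r(x)).
\]
If the curve crosses itself, the tube is immersed and we add the branches. Such crossings are transversal, because the trajectory is not trapped, and they do not affect the limits below.

Let $A_0=hD_jg_0^{jk}hD_k$, and let $q$ be polynomial in $\xi$ with smooth coefficients. Direct differentiation gives
\begin{equation}\label{beam}
\tfrac ihA_0\cG_h\alpha=\cG_h\alpha'+O(h^{1/2}),\qquad q(x,hD)\cG_h\alpha=\cG_h\big(q(x^r,\xi^r)\alpha\big)+O(h^{1/2})
\end{equation}
in $L^2$, with errors controlled by finitely many derivatives of $\alpha$. By Laplace's method, $\|\cG_h\alpha\|_{L^2}^2$ converges to the integral of $|\alpha|^2$ against a positive density. This density is constant, by \eqref{beam} and the symmetry of $A_0$. We normalize it to be $1$.

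Define
\[
\phi(t)=\cG_h\big(e^{-\overline{(z+i\tau^r)}\,t/h}a(r)\big).
\]
By nonstationary phase, we may truncate $\phi$ to frequencies $|h\xi|\approx1$ with an error $O(h^\infty)$. By \eqref{flow}, the annulus can be chosen independently of $\epsilon$.

Let $\cP_1$ be the operator \eqref{semi} with coefficients $g_0+t\dot g_0$ and $B_0$. By \eqref{beam}, $-\cP_1^*$ acts on amplitudes as
\[
\Sigma h\partial_t+\partial_r+i\frac th\,\dot g_0^{jk}(x^r)\xi_j^r\xi_k^r-\beta^* .
\]
The third term cancels the $r$-derivative of the exponential in $\phi$, by the definition of $\tau^r$. What remains is that exponential times $a'-M^*a$. Therefore
\begin{equation}\label{quasi}
\limsup_{h\to0}\int_0^{1/n}\|\cP_1^*\phi\|_{L^2}\,\frac{dt}h\le\frac\epsilon{\Re z}.
\end{equation}

We next perturb the datum. Boldface letters will denote pairs, as in $\mathbf w=(w,\bar w)$. Write $\Sigma\phi(0)=\mathbf w_1+i\mathbf w_2$. For small $h$, one of these two pairs, say $\mathbf w$, satisfies $|\langle\Sigma\mathbf w,\phi(0)\rangle|\ge\frac13$. Also $\|h^sw\|_s\lesssim1$ for small $h$, with a constant independent of $\epsilon$. So for a small $\eta>0$, independent of $\epsilon$, there is $u_0^h\in\mathcal E_n$ within distance $h^2$ of $u_*+\eta h^sw$. Since $u_*$ is smooth,
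\begin{equation}\label{lower}
\liminf_{h\to0}h^{-s}|\langle\Sigma\mathbf u_0^h,\phi(0)\rangle|\ge\eta/3 .
\end{equation}

Let $u$ be a solution with data $u_0^h$, as in the definition of $\mathcal E_n$. The equation gives $\|u(t)-u_*\|_{H^{s-2}}\lesssim t+h^2$. By interpolation, $\|u(t)-u_*\|_{C^{2+\ell}}\lesssim(t+h)^\vartheta$ for some $\vartheta\in(0,1)$. Using the equation again for $\partial_tg(u)$, we obtain
\begin{gather*}
\|g(u)-g_0-t\dot g_0\|_{L^\infty}\lesssim(t+h)^{1+\vartheta},\\
\|\nabla(g(u)-g_0)\|_{L^\infty}+\|B(u)-B_0\|_{L^\infty}\lesssim(t+h)^\vartheta .
\end{gather*}
Let $\cP=-ih\cL$, where $\cL$ has the coefficients of $u$. The paradifferential truncations change $g$ by $O(h^2)$ and $B$ by $O(h)$. Hence
\[
\|(\cP^*-\cP_1^*)\phi(t)\|_{L^2}\lesssim_\epsilon h^{-1}(t+h)^{1+\vartheta}e^{-t\Re z/(2h)},
\]
and \eqref{quasi} holds for $\cP$ as well.

Now pair the equation $\cP\mathbf u=-ih\mathbf G(u)$ with $\phi/h$ on $[0,1/n]$. Both $\phi$ and $\cP^*\phi$ have frequency $\approx1/h$, while $u$ and $G(u)$ are bounded in $H^s$. The boundary term at $t=1/n$ is exponentially small, and the term containing $G$ is $O(h^{s+1})$. We conclude that
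\[
\limsup_{h\to0}h^{-s}|\langle\Sigma\mathbf u_0^h,\phi(0)\rangle|\lesssim n\epsilon .
\]
For small $\epsilon$ this contradicts \eqref{lower}. \qed

\subsection{Proof of Theorem \ref{thm:example}}
For \eqref{example} we have $\dot g_0=0$ and $b=0$, and \eqref{dirac} reads
\[
a_+'=-za_+-\kappa Ja_-,\qquad a_-'=za_--\kappa Ja_+,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
with $\kappa(r)=\xi_1u_{0,1}(x^r)$. The null trajectories are $x^r=x+2r\xi_1(1,\pm1)$. So $\int|\kappa|\,dr$ is one half of the corresponding integral in \eqref{threshold}. This is a Zakharov--Shabat system, for which the threshold $\int|\kappa|=\pi/2$ is known \cite{KS}. We include the short argument.

For a mode with $\Re z\ge0$, the angle $\theta=\arctan(|a_+|/|a_-|)$ satisfies $\theta'\le|\kappa|$ almost everywhere. By \eqref{cone} it passes from $0$ to $\pi/2$. Hence \eqref{threshold} implies stability, and Theorem \ref{thm:wp} applies.

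Suppose instead that $\int\kappa>\pi/2$ on some null trajectory. For real $z\ge0$, consider real solutions of the form $a_+=(-\rho\sin\theta,0)$ and $a_-=(0,\rho\cos\theta)$. They satisfy
\[
\theta'=\kappa-z\sin2\theta .
\]
Let $\theta^\pm$ be the angles of such solutions in $E^\pm$, normalized by $\theta^-(-\infty)=0$ and $\theta^+(+\infty)=\pi/2$. They depend continuously on $z$. At $z=0$ we have $\theta^--\theta^+=\int\kappa-\pi/2>0$. For $z>\sup|\kappa|$, the sign of $\theta'$ at $\theta=\pi/4$ forces $\theta^-<\pi/4<\theta^+$. So $\theta^-=\theta^+$ for some $z>0$, and $u_0$ is unstable.

If \eqref{threshold} fails, it follows that $(1+\epsilon)u_0$ is unstable for every $\epsilon>0$. Theorem \ref{thm:ip} and Baire's theorem then give data arbitrarily close to $u_0$ that have no solution. \qed

\begin{remark}
The last computation uses only one null line with $\xi_1\ne0$. So the nonlinearity in \eqref{example} has unstable $C_c^\infty$ data for every constant indefinite metric, in every dimension $d\ge2$. Adding decoupled equations gives examples for every $m\ge2$.
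\end{remark}

\end{document}
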